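\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bJ}{\mathbf{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\In}{\operatorname{In}}
\newcommand{\Out}{\operatorname{Out}}

\title{The quasi-ergodic hypothesis for charged particles\\ on a sphere at high energy}
\author{Claude}
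\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study $N$ particles of arbitrary masses on a sphere, in a uniform magnetic field and interacting through a potential with a Coulomb singularity, such as the cotangent potential. We prove the quasi-ergodic hypothesis in the limit of high energy: for every $\delta>0$, a level of energy and momentum with large enough energy contains an orbit which is $\delta$-dense once the velocities are rescaled. More strongly, an orbit can be made to follow any infinite sequence of invariant tori of the free motion, and the level carries an ergodic measure which is $\delta$-close to the microcanonical one. No genericity assumption is made. For two particles, and for three with zero rescaled momentum, the results hold modulo rotations.
\end{abstract}

\tableofcontents

\section{Introduction}

Two charges in a uniform magnetic field were studied in the plane by Pinheiro and MacKay \cite{PM}, who found chaotic orbits, and on the sphere by Balabanova and Montaldi \cite{BM}, who reduced the system by its $\mathsf{SO}(3)$ symmetry and investigated its relative equilibria. Without the field, the spherical problem is meromorphically non-integrable \cite{Sh}. Chaos in it was observed numerically in \cite{BMK}, and Bolotin \cite{B25} has recently proved that it occurs when one mass is small. These works concern two particles, and they leave open how much of a level of energy and momentum a single orbit can explore.

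Here we answer this question at high energy, for any number of particles. The classical expectation is the \emph{quasi-ergodic hypothesis} of the Ehrenfests \cite{Eh}: the conserved quantities should be the only constraints, so that some orbit comes arbitrarily close to every state of the level. KAM theory shows that this cannot be expected literally. Indeed, Rom-Kedar and Turaev \cite{RT} find stable motions of confined repelling particles at all large energies. What can still be hoped for is that the region left out becomes arbitrarily thin as the energy grows.

Full ergodicity is known for hard balls \cite{Si} and for one particle in certain periodic Coulombic potentials \cite{Kn}. Almost dense orbits exist in specially constructed nearly integrable systems \cite{KZZ}, and collision orbits are asymptotically dense in an open part of the restricted three body problem \cite{GKZ}. We know of no earlier result giving almost dense orbits for an arbitrary number of particles with a prescribed Coulomb interaction.

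\subsubsection*{Quasi-ergodic motions}

Let $h$ be the energy, and divide all velocities by $\sqrt h$. As $h\to\infty$, the motion away from collisions becomes free motion along great circles. The level of energy and momentum then tends to a set $X$ which is filled by invariant $N$-dimensional tori, one for each admissible choice of the $N$ angular velocity vectors.

Our main result, Theorem \ref{thm:main}, says the following. Given $\delta>0$, let $h$ be large enough, and choose \emph{any} infinite sequence of these tori. Then there is a solution on the level, free of singularities for all positive time, whose life is divided into epochs of almost equal length, and which during the $n$th epoch is equidistributed on the $n$th torus up to an error $\delta$. The threshold for $h$ does not depend on the sequence.

It follows that the level contains a compact minimal set all of whose orbits are $\delta$-dense in $X$ and have time averages within $\delta$ of the microcanonical averages (Corollary \ref{cor:qe}). Other orbits move the energy among the particles, for ever, in any manner compatible with the conservation laws. The masses are arbitrary, the forces may attract or repel, and the field may vanish. The cotangent potential of \cite{BM}, the gravitational problem on the sphere and the Coulomb potential of the ambient space are all covered. The case of two particles is in Section \ref{sec:two}.

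\subsubsection*{Chains of collisions}

Our orbits follow free motions which are broken at binary collisions, like Poincar\'e's second species solutions. The shadowing of such chains is due to Bolotin and MacKay \cite{BMac}, and for many bodies to Bolotin \cite{B17}; Lemma \ref{lem:passage} is a version of their local result. The theorem on infinite chains in \cite{B17} starts from a hyperbolic set of chains. For $N\ge3$ we have no such set, and we proceed in three other steps.

First, a collision can only turn two angular velocities within their common plane. In Section \ref{sec:deflect} we show that these restricted moves nevertheless approximate all the moves of Kac's collision model \cite{Kac}. Secondly, we group the collisions into \emph{rounds} (Section \ref{sec:rounds}) and separate the rounds by long flights, which fix the speeds as in the anti-integrable limit \cite{AA}. The remaining variables are corrected step by step through the choice of the next round. Thirdly, the long flights must avoid unwanted collisions, including those between particles which took no part in the last deflection. In Section \ref{sec:flights} we exclude these by a counting argument in the manner of Schmidt's games \cite{Sch}.

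\section{The setup}

Consider $N\ge2$ particles with masses $\mu_a>0$, charges $e_a$ and positions $\bq_a$ on the unit sphere $S^2\subset\R^3$. The magnetic field at $\bq$ is $B\bq$. The potential energy is $V=\sum_{a<b}V_{ab}(r_{ab})$, where $r_{ab}$ is the geodesic distance and $V_{ab}$ is smooth on $(0,\pi)$. Two particles are in \emph{conjunction} if $\bq_a=\pm\bq_b$, and the phase space consists of the states without conjunctions. Our only hypothesis on $V$ is
\begin{itemize}
\item[(C)] for $l=2,\dots,N$ there is $K_l\neq0$ such that $V_{1l}(r)-K_l/r$ extends smoothly to $[0,\pi)$.
\end{itemize}
It holds for $V_{ab}=e_ae_b\cot r$ and for $V_{ab}=e_ae_b/|\bq_a-\bq_b|$ when the charges are non-zero, and for $V_{ab}=-\mu_a\mu_b\cot r$. As in \cite{BM}, the conserved quantities are
\[
\mathcal H=\tfrac12\sum_a\mu_a|\dot\bq_a|^2+V,\qquad
\Phi=\sum_a\left(\mu_a\bq_a\times\dot\bq_a-Be_a\bq_a\right).
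\]

\subsubsection*{Rescaling}

On a level with $\mathcal H=h>0$, multiply the time by $\sqrt h$ and put $\varepsilon=1/h$, $\beta=B/\sqrt h$ and $\bJ=\Phi/\sqrt h$. The equations of motion and of the level become
\begin{gather}
\mu_a\ddot\bq_a=-\mu_a|\dot\bq_a|^2\bq_a+\beta e_a\,\dot\bq_a\times\bq_a-\varepsilon\nabla_aV,\label{eq:motion}\\
\tfrac12\sum_a\mu_a|\dot\bq_a|^2+\varepsilon V=1,\qquad
\sum_a\left(\mu_a\bq_a\times\dot\bq_a-\beta e_a\bq_a\right)=\bJ.\label{eq:level}
\end{gather}
We use these variables from now on. Write $\bar\mu=\sum\mu_a$, and fix a vector $\bJ_0$ with $|\bJ_0|^2<2\bar\mu$. (Free particles of energy $1$ always have $|\bJ|^2\le2\bar\mu$.) The words \emph{in the limit} and the symbol $o(1)$ refer to
\[
\varepsilon\to0^+,\qquad\beta\to0,\qquad\bJ\to\bJ_0 .
\]
Until Section \ref{sec:two} we assume that $N\geq4$, or that $N=3$ and $\bJ_0\ne0$.

\subsubsection*{Free motion}

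Let $F^t$ be the flow of \eqref{eq:motion} with $\varepsilon=\beta=0$. It preserves the angular velocities $\bu_a=\bq_a\times\dot\bq_a$, and particle $a$ runs around the great circle orthogonal to $\bu_a$ with speed $\omega_a=|\bu_a|$. In the limit, \eqref{eq:level} says that $u=(\bu_1,\dots,\bu_N)$ belongs to
\[
\cP=\Bigl\{u\in(\R^3)^N:\ \sum\mu_a\bu_a=\bJ_0,\ \ \sum\mu_a|\bu_a|^2=2\Bigr\}.
\]
This is a sphere of dimension $3N-4$, centred at the point where all $\bu_a=\bJ_0/\bar\mu$.

If no $\bu_a$ vanishes, the states with given $u$ form an invariant torus, with the angles $\varphi_a$ along the great circles as coordinates. Let $\lambda_u$ be its uniform probability measure. Let $\cP^*$ be the set of such $u$ in $\cP$, and $X$ the union of the corresponding tori.

The Liouville measure of one particle is proportional to $d^3\bu\,d\varphi/|\bu|$. So the \emph{microcanonical measure} on $X$ is $\int\lambda_u\,dm(u)$, where the probability measure $m$ has density proportional to $\prod|\bu_a|^{-1}$ on $\cP$. This density is integrable: near a point where some of the $\bu_a$ vanish but $\bu_b$ does not, their components orthogonal to $\bu_b$ are independent coordinates on $\cP$.

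Distances between states are taken in $\R^{6N}$. The distance between two probability measures is the largest difference between their integrals of a function which is bounded by $1$ and has Lipschitz constant $1$.

\section{Deflection of one particle by another}\label{sec:deflect}

\subsection{Close encounters}

A \emph{collision state} $\zeta$ of particles $1$ and $l$ is a state with $\bq_1=\bq_l=\bx$, with $\dot\bq_1\ne\dot\bq_l$, and with no other conjunction. These states form a manifold of dimension $4N-2$. Let $\zeta^s$ be obtained from $\zeta$ by turning $\dot\bq_1-\dot\bq_l$ about $\bx$ through the angle $s$, while keeping $\mu_1\dot\bq_1+\mu_l\dot\bq_l$ and the other particles unchanged. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:passage}
Let $(\zeta,s)$ range over a small compact neighbourhood of a point with $s\notin\pi\Z$, and let $\tau>0$ be small enough. For small $\varepsilon>0$ and $\beta$ there are $C^1$ families of states $z^\pm(\zeta,s)$ such that the solution of \eqref{eq:motion} starting at $z^-$ arrives at $z^+$ after time $2\tau$, without conjunctions. In the limit,
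\[
z^-\to F^{-\tau}\zeta,\qquad z^+\to F^\tau\zeta^s\qquad\text{in }C^1 .
\]
\end{lemma}

To describe the effect on $u$, put $\sigma=\mu_1/(\mu_1+\mu_l)$, $\bm=\sigma\bu_1+(1-\sigma)\bu_l$ and $\bw=\bu_1-\bu_l$. Then
\begin{equation}\label{eq:mw}
\bu_1=\bm+(1-\sigma)\bw,\qquad\bu_l=\bm-\sigma\bw,\qquad\bu_1\times\bu_l=\bw\times\bm .
\end{equation}
If $\bu_1$ and $\bu_l$ are independent, the particles can only meet at $\pm\bn_l$, where $\bn_l=\bn_l(u)$ is the unit vector along $\bu_1\times\bu_l$. Since $\bu_a=\bx\times\dot\bq_a$ at the collision, a deflection turns $\bw$ about $\bn_l$ and preserves $\bm$. We write $R_l^su$ for the result of turning $\bw$ through the angle $s$. The maps $R_l^s$ preserve $\cP$. Along the curve $s\mapsto R_l^su$,
\begin{equation}\label{eq:dspeed}
\frac{d}{ds}|\bu_l|^2=-2\sigma\,\bn_l\cdot(\bw\times\bm),
\end{equation}
which is non-zero wherever $\bu_1$ and $\bu_l$ are independent.

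\subsection{Steering the angular velocities}

For $g\in\mathsf{SO}(3)$, let $G_l^g$ be the map of $\cP$ which replaces $\bw$ by $g\bw$ and preserves $\bm$ and the other $\bu_a$. These are the moves of Kac's model. A single deflection realizes only those for which $\bw$ stays in its plane through $\bm$.

\begin{lemma}\label{lem:kac}
Every orbit of the group generated by the maps $G_l^g$ is dense in $\cP$.
\end{lemma}

\begin{proof}
In the variables $\xi_a=\bu_a-\bJ_0/\bar\mu$ the maps are linear and preserve $\sum\mu_a|\xi_a|^2$. Let $H_n$ be the closure of the group generated by those with $l\le n$, and let
\[
E_n=\Bigl\{\xi:\ \sum\mu_a\xi_a=0,\ \ \xi_a=0\text{ for }a>n\Bigr\}.
\]
We show by induction that $H_n$ is transitive on the spheres of $E_n$. The case $n=2$ is clear.

For $n\ge3$, choose a point of a given $H_n$-orbit in $E_n$ at which $|\xi_n|$ is least, and suppose that $\xi_n\ne0$. Form $\bm$ and $\bw$ from $\xi_1$ and $\xi_n$. Minimality gives $\bm\cdot\bw=|\bm||\bw|$, so $\xi_1$ is parallel to $\xi_n$. This remains true after applying any element of $H_{n-1}$. Now $H_{n-1}$ is transitive on the spheres of $E_{n-1}$ and fixes the complement $\{\xi_1=\dots=\xi_{n-1}\}$, so the component of $\xi$ in $E_{n-1}$ must vanish. Hence $\xi_1=-\mu_n\xi_n/(\mu_1+\dots+\mu_{n-1})$. But then $\bm$ is a positive multiple of $\xi_n$ and $\bw$ a negative one, a contradiction. Thus every orbit meets $E_{n-1}$, which completes the induction.
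\end{proof}

Call $u$ \emph{regular} if any three of the $\bu_a$ are independent and if, for all distinct $l,b\geq2$, in the notation of \eqref{eq:mw},
\begin{equation}\label{eq:regular}
|\bm|^2\ne\sigma^2|\bw|^2,\qquad\bigl((\bm-\bu_b)\cdot\bm\bigr)^2\ne(1-\sigma)^2|\bw|^2|\bm|^2 .
\end{equation}
Each condition is the non-vanishing of a polynomial, and none of these polynomials is identically zero on $\cP$. For the determinants this follows from our assumption on $N$ and $\bJ_0$. For \eqref{eq:regular}, take a point at which all the $\bu_a$ lie on one line through the origin, with $0\ne\bu_1=\bu_l\ne\bu_b$. So regular points are open and dense in $\cP$.

We say that $u$ \emph{leads to} $v$ if $v$ is obtained from $u$ by applying finitely many maps $R_l^s$, and $u$ and all its successive images are regular. Let $\mathcal R(u)$ be the closure of the set of points to which $u$ leads. The maps are continuous at regular points, so
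\begin{equation}\label{eq:trans}
\mathcal R(v)\subset\mathcal R(u)\quad\text{for every regular }v\in\mathcal R(u).
\end{equation}

Fix a regular $v$ and an index $l$, and consider the two-sphere $\Sigma=\{G_l^gv\}$, parametrized by $\bw$. The maps $R_l^s$ move $v$ along a great circle of $\Sigma$ through the pole $v^0$ at which $\bw$ is a positive multiple of $\bm$. We claim that a small deflection by a third particle $b$, made near the pole, transfers us to almost any other such circle.

Let $v^t$ be the point of the circle at angle $t$ from the pole. It is regular for small $t\neq0$, by analyticity. By \eqref{eq:mw}, $\bv_1^t\times\bv_l^t=t\ba+O(t^2)$, where $\ba\ne0$ is normal to the plane of $\bv_1$ and $\bv_l$. At the pole, $\bv_1^0$ and $\bv_l^0$ are non-zero multiples of $\bm$, by the first condition in \eqref{eq:regular}. The map $R_b^s$ moves $\bv_1^0$ with an initial velocity $\bd\neq0$ which lies in the plane of $\bm$ and $\bv_b$ and is orthogonal to $\bv_1^0-\bv_b$. By the second condition in \eqref{eq:regular}, $\bd$ is not parallel to $\bm$. Hence $\ba'=\bd\times\bv_l^0$ is a non-zero normal to the plane of $\bm$ and $\bv_b$, and so is independent of $\ba$. At the point $R_b^{\kappa t}v^t$ we have
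\[
\bu_1\times\bu_l=t(\ba+\kappa\ba')+O(t^2).
\]
For a given small $t$, this point is regular for all $\kappa$ outside a discrete set. Its circle under the maps $R_l^s$ then lies in $\mathcal R(v)$, and as $t\to0$ this circle tends to the great circle of $\Sigma$ with normal $\ba+\kappa\ba'$. As $\kappa$ varies these circles fill a dense subset of $\Sigma$. Therefore $\Sigma\subset\mathcal R(v)$.

Finally, take a regular $u$ and any indices $l_1,\dots,l_n$. The set of $(g_1,\dots,g_n)\in\mathsf{SO}(3)^n$ for which the successive images of $u$ under $G_{l_1}^{g_1},\dots,G_{l_n}^{g_n}$ are regular contains the identity, so by analyticity it is dense. For these rotations the last image belongs to $\mathcal R(u)$, by \eqref{eq:trans}. Together with Lemma \ref{lem:kac}, this proves the following.

\begin{proposition}\label{prop:steer}
Every regular point of $\cP$ leads to a dense set of points of $\cP$.
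\end{proposition}

\section{Rounds of collisions}\label{sec:rounds}

In a \emph{round}, particle $1$ collides once with each of the others. The order of its partners is either $2,\dots,N$ (ascending) or $N,\dots,2$ (descending). We describe the ascending case; the other differs only in the labels.

\subsection{Broken free motions}

Given $u\in(\R^3)^N$ and angles $s=(s_2,\dots,s_N)$, put
\[
u^{(1)}=u,\qquad u^{(l)}=R_l^{s_l}u^{(l-1)},\qquad u^+=u^{(N)} .
\]
We call $u$ the \emph{input} and $u^+$ the \emph{output}. We work near a point $(u,s)$ at which all the $u^{(l)}$ are regular and $s_l\notin\pi\Z$. Write $f_l=|\bu_1^{(l)}|$ and $\nu_l=|\bu_l^+|$ for the speeds of the two particles after their collision. Conservation of energy gives
\begin{equation}\label{eq:f}
\mu_1f_l^2=\mu_1|\bu_1|^2+\sum_{i=2}^l\mu_i\bigl(|\bu_i|^2-\nu_i^2\bigr).
\end{equation}
For fixed $u$, the map $s\mapsto(\nu_2,\dots,\nu_N)$ is triangular, and is a local diffeomorphism by \eqref{eq:dspeed}. So we may replace $s$ by the ratios of the final speeds,
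\[
y=(y_0,\bar y),\qquad y_0=f_N/\nu_N,\qquad\bar y=(\nu_2/\nu_N,\dots,\nu_{N-1}/\nu_N).
\]
It also follows that the points whose speeds $\omega_a$ are rationally independent are dense in $\cP$.

Choose a sign $\varsigma=\pm1$ and a large integer $j$. The collision with particle $l$ is to occur at the point $\bx_l=\varsigma\,\bn_l(u^{(l-1)})$ and at the time $t_l$, where
\begin{equation}\label{eq:times}
t_2=0,\qquad t_{l+1}-t_l=(2\pi j+\theta_l)/f_l .
\end{equation}
Here $\theta_l$ is an analytic branch, independent of $j$, of the angle from $\bx_l$ to $\bx_{l+1}$ about $\bu_1^{(l)}$. Particle $1$ has angular velocity $\bu_1^{(l)}$ between its collision with $l$ and the next one. Particle $l$ passes through $\bx_l$ at time $t_l$, where its angular velocity changes from $\bu_l$ to $\bu_l^+$. This defines a broken free motion for all times. Changing $\varsigma$ replaces the whole motion by its antipodal image, and affects none of the properties below.

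Let $\zeta^-(u,y)$ be the state just before the first collision, and $\zeta^+(u,y)$ the state just after the last one. Let $\varphi^-(u,y)$ be the vector of the angles, in the state $\zeta^-$, of the $N-2$ particles not involved in the first collision. We say that $(u,y)$ is \emph{clean} if the prescribed collisions are the only conjunctions for $t\geq0$.

\begin{lemma}\label{lem:clean}
Fix $u$ and a small closed ball of parameters $y$. For all large $j$, the matrix $\partial\varphi^-/\partial\bar y$ is invertible throughout the ball, and $(u,y)$ is clean for a dense set of $y$ in the ball.
\end{lemma}

\begin{proof}
By \eqref{eq:times}, for $3\le l\le N$,
\[
\varphi_l^-=-2\pi j\,|\bu_l|\sum_{i=2}^{l-1}\frac1{f_i}+O(1)\qquad\text{in }C^1 .
\]
For fixed $y_0$, the maps $\bar y\mapsto(\nu_2,\dots,\nu_{N-1})\mapsto(f_2,\dots,f_{N-1})$ are local diffeomorphisms, by \eqref{eq:f}. This gives the first assertion.

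For $t\geq0$ the motion consists of arcs of great circles: at most two for each partner, and for particle $1$ the arcs beginning at $t_2,\dots,t_N$. Suppose that two arcs, with speeds $g$ and $g'$, produce an unwanted conjunction at a time $t\ge0$. Choose collision times $t_l$ and $t_{l'}$ which are endpoints of the first and second arc, with $|l'-l|$ as small as possible; say $l\le l'$. By regularity the two great circles are distinct, so the conjunction occurs at their common points. Thus
\[
g(t-t_l)=\alpha+\pi i,\qquad g'(t-t_{l'})=\alpha'+\pi i',
\]
where $i,i'$ are integers and $\alpha,\alpha'$ are analytic functions of $y$, independent of $j$.

If $l=l'$, the arcs belong to particles $1$ and $l$, and both begin or both end at $t_l$. We may take $\alpha=\alpha'=0$, and then $f_l/\nu_l$ or $f_{l-1}/|\bu_l|$ is rational. Neither ratio is constant in $y$.

If $l<l'$, then
\begin{equation}\label{eq:relation}
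\frac{\alpha+\pi i}{g}-\frac{\alpha'+\pi i'}{g'}=\sum_{k=l}^{l'-1}\frac{2\pi j+\theta_k}{f_k},
\end{equation}
and neither of our two arcs occurs in the sum. Suppose that for infinitely many $j$ some such relation holds identically in $y$. Divide by $\max(j,|i|,|i'|)$ and pass to a subsequence. We obtain an identity
\[
\frac{a_1}{g}-\frac{a_2}{g'}=a_3\sum_{k=l}^{l'-1}\frac1{f_k},\qquad(a_1,a_2,a_3)\ne0 .
\]
By \eqref{eq:f}, the functions $f_k^2$ and $\nu_k^2$ are non-constant, pairwise non-proportional affine functions of $\nu_2^2,\dots,\nu_N^2$. The functions $1/f_k$ and $1/\nu_k$ therefore have different branch loci, so together with $1$ they are linearly independent. It follows that $a_3=0$ and that $g$ and $g'$ are both constant. This means that both arcs belong to partners which have not yet collided. But then $0\le t\le t_N$, so $i,i'=O(j)$ and $a_3\ne0$, a contradiction.

For large $j$, the parameters which are not clean thus lie in countably many proper analytic subsets of the ball.
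\end{proof}

\subsection{True motions near a round}

Now fix $j$ and a clean point. We seek collision states $\zeta_l$, and times $t_l$ with $t_2=0$, such that the angular velocities of $\zeta_2$ are $u$ and the flow of \eqref{eq:motion} carries
\[
z^+(\zeta_l,\varsigma s_l)\quad\text{to}\quad z^-(\zeta_{l+1},\varsigma s_{l+1})
\]
in time $t_{l+1}-t_l-2\tau$, for $2\le l<N$. There are $(N-1)(4N-2)+(N-2)$ unknowns and $4N(N-2)+3N$ equations, and these numbers are equal. By Lemma \ref{lem:passage}, the equations converge in $C^1$ to those of the broken motion.

The limiting equations are non-degenerate, as one sees by solving them in turn. The data $(u,s)$ determine all the angular velocities. Each collision point is then a transverse intersection of two great circles. The motion of particle $1$, whose speed is never zero, determines the times. Finally, the position of each partner is determined by its own collision. The implicit function theorem gives the following.

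\begin{proposition}\label{prop:round}
Let $(u,y)$ range over a small compact neighbourhood of a clean point, and let $\tau>0$ be small enough. For small $\varepsilon>0$ and $\beta$ there are $C^1$ families of states $\In(u,y)$ and $\Out(u,y)$, joined by a solution of \eqref{eq:motion} of bounded duration and without conjunctions, such that in the limit
\[
\In\to F^{-\tau}\zeta^-,\qquad\Out\to F^\tau\zeta^+\qquad\text{in }C^1 .
\]
\end{proposition}

\section{Long flights}\label{sec:flights}

We shall alternate ascending and descending rounds, so that the last partner $L$ in one round is the first partner in the next.

\subsection{A finite supply of rounds}\label{sec:supply}

Consider the free motion issuing from $\zeta^+(u,y)$, and a pair of particles $a,b$. Let $A\in\R^2$ consist of their initial angles, measured from a common point of their great circles, and put $\Omega=(\omega_a,\omega_b)$. The pair is in conjunction at time $t$ exactly when $A+t\Omega\in\pi\Z^2$. As the circles cross transversally,
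\begin{equation}\label{eq:dist}
|\bq_a\times\bq_b|\geq c\operatorname{dist}(A+t\Omega,\pi\Z^2)
\end{equation}
for some $c>0$. The polar angle $\psi$ of $\Omega$ depends only on $y$. If $\{a,b\}\ne\{1,L\}$, then $\partial_{\bar y}\psi\ne0$.

Take a clean point at which $\partial\varphi^-/\partial\bar y$ is invertible, and choose $T_0$ so large that at this point
\begin{equation}\label{eq:T0}
(|\Omega|T_0-2)\,|\partial_{\bar y}\psi|>2|\partial_{\bar y}A|+1\qquad\text{for all }\{a,b\}\ne\{1,L\}.
\end{equation}
A \emph{box} for the round is a product $U\times Y$ of closed balls, centred at this point, with two properties. The invertibility, the inequality \eqref{eq:T0} and Proposition \ref{prop:round} hold throughout the box. Moreover, for all its points there is no conjunction during the time $T_0$ after the last collision. Every small enough product of balls is a box, for both signs $\varsigma$.

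A \emph{word} is a sequence of an even number of rounds with boxes, alternately ascending and descending and beginning with an ascending one, such that all outputs of each box lie in the interior of the ball $U$ of the next. It \emph{starts} at the centre of its first ball $U$.

By Lemma \ref{lem:clean}, a move $R_l^s$ between regular points can be approximated arbitrarily well by a clean round of either order with the same input: take $s_l$ close to $s$ and the other angles close to $0$. We choose such rounds one after another, and then choose their boxes in the reverse order. In this way Proposition \ref{prop:steer} yields two kinds of word, starting at any regular $u\in\cP$:
\begin{itemize}
\item for any open set meeting $\cP$, a word whose last box has all its outputs in that set;
\item for any neighbourhood of $u$ and any even $M$, a word of length $M$ all of whose outputs lie in that neighbourhood.
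\end{itemize}

Now fix $\delta\in(0,1)$. The measures $\lambda_u$, $u\in\cP^*$, are carried by a fixed compact set and depend continuously on $u$. So there are regular points $u^1,\dots,u^r\in\cP$, each with rationally independent speeds, such that every $\lambda_u$ is within $\delta/4$ of some $\lambda_{u^i}$. The free flow on the torus of $u^i$ is uniquely ergodic. We can therefore choose a closed ball $O_i\subset(\R^3)^N$ of regular points, centred at $u^i$, such that every sufficiently long free orbit segment with $u\in O_i$ has its time average within $\delta/4$ of $\lambda_{u^i}$. (Choose one long time for $u^i$, use continuity, and cut longer segments into pieces.) Let $O_i'$ be the concentric ball of half the radius, and let $\mathcal K=\cP\cap\bigcup O_i$.

By compactness, for each $i$ there are finitely many \emph{transit words} whose first balls have interiors covering $\mathcal K$ and whose last outputs lie in the interior of $O_i'$. Let $M_0$ bound their lengths, and fix an even $M>20M_0/\delta$. For each $i$ there are then finitely many \emph{stay words} of length $M$ whose first balls have interiors covering $\cP\cap O_i'$ and all of whose outputs lie in the interior of $O_i$.

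This is our finite supply of rounds, and we use one small $\tau$ for all of them. The constants $c$ and $C$, and those implied by $O(\cdot)$, depend only on the supply. We next choose a small $\rho>0$, then a large $T>1/\rho$, and put $\eta=T^{-4}$. The limit is taken last.

\subsection{Joining two rounds}\label{sec:join}

Multiply each $V_{ab}$ by a smooth function of $|\bq_a\times\bq_b|$ which is $0$ below $\eta^2$ and $1$ above $2\eta^2$. Let $\tilde F^t$ be the flow of \eqref{eq:motion} with this modified potential. It is smooth everywhere, it conserves the momentum and the modified energy, and in the limit it converges to $F^t$ in $C^1$ for $0\le t\le2T$. We first make the flights with $\tilde F^t$. Afterwards we arrange that they never enter the region where the potential was changed.

For each round let $W\subset Y$ be the cube of side $2\rho$ centred at the centre $y^*$ of $Y$, and let $\bar W$ be its projection to the $\bar y$ coordinates. A \emph{beam} is a $C^1$ map $u\colon W\to U$ with $\|Du\|=O(1/T)$ such that all the states $\In(u(y),y)$ satisfy \eqref{eq:level}. The first round of a word has a beam. Indeed, the four equations \eqref{eq:level} for $\In(u,y)$ converge in $C^1$ to the equations of $\cP$, which are non-degenerate and do not involve $y$.

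The outputs $u^+(u(y),y)$ of a beam form a set of diameter $O(\rho)$, which lies within $o(1)$ of $\cP$ by the conservation laws. Hence, for small $\rho$, at the end of a transit word this set lies well inside the first ball of some stay word. At the end of a stay word it lies well inside the first ball of a transit word towards any desired $O_i'$. Within a word, it lies well inside the next ball by definition. So we can always select the next round, whose data we mark with a prime and whose parameter we call $z$.

We choose the sign $\varsigma'$ so that the first collision of the next round is antipodal to the last collision of the present one. By the prime number theorem there is a prime $Q$ with $\pi Q/\omega_L=T(1+O(\rho))$, where $\omega_L$ is the final speed of particle $L$ at $y=y^*$. Take an odd integer $P$, not divisible by $Q$, with $P/Q=y_0^*+O(1/T)$. A \emph{code} is a vector $k\in\Z^{N-2}$ such that $2k/Q$ lies in the cube concentric with $\bar W$ and of half its size.

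For each $z\in W'$ we want to solve
\begin{equation}\label{eq:join}
\tilde F^{\,t-2\tau}\Out(u(y),y)=\In'(u',z)
\end{equation}
for $y$, $u'$ and $t$. In the limit this reads $F^t\zeta^+(u(y),y)=\zeta'^-(u',z)$. We let particles $1$ and $L$ turn through $\pi P$ and $\pi Q$, which brings both to the antipodal point. The limiting equation is then satisfied provided that
\begin{equation}\label{eq:join0}
u'=u^+(u(y),y),\quad t=\frac{\pi Q}{\omega_L},\quad y_0=\frac PQ,\quad
\bar y=\frac{2k}{Q}+\frac{\varphi'^-(u',z)-\varphi^+(u(y),y)}{\pi Q}.
\end{equation}
Here $\varphi^+$ consists of the angles of the other $N-2$ particles in the state $\zeta^+$, and we use fixed real lifts of all angles.

On this branch, \eqref{eq:join} is \eqref{eq:join0} with additional terms which are $o(1)$ in $C^1$, uniformly over all beams. We solve the first two equations for $u'$ and $t$ and substitute them in the other two. Since $Q\geq cT$, the result is a fixed point equation for a contraction of $W$, with Lipschitz constant $O(1/T)$. Solving and differentiating it, we obtain the following.

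\begin{proposition}\label{prop:join}
For every beam and every code $k$, equation \eqref{eq:join} has a $C^1$ solution $y=S(z)$, $u'=u'(z)$, $t=T(1+O(\rho))$, defined for all $z\in W'$, with these properties.
\begin{enumerate}
\item The map $u'$ is a beam for the next round, and $\|DS\|=O(1/T)$.
\item The component $y_0$ of $S(z)$ is $P/Q+o(1)$, and the component $\bar y$ lies in the ball $B_k\subset\bar W$ of radius $C/T$ about $2k/Q$.
\item We have $\partial\bar y/\partial\bar z=(\Lambda+O(\rho))/(\pi Q)$, where $\Lambda$ is a value of $\partial\varphi'^-/\partial\bar z$. In particular $\Lambda$ and $\Lambda^{-1}$ are $O(1)$.
\end{enumerate}
\end{proposition}

The new beam satisfies \eqref{eq:level} because the modified and true energies agree at both ends of the flight.

\subsection{Avoiding conjunctions}

Prescribe any sequence of indices $i_0,i_1,\dots$ in $\{1,\dots,r\}$. Begin with a stay word for $O_{i_0}$. Follow it by a transit word and a stay word for $O_{i_1}$, and so on, selecting the rounds as above. Number the rounds by $m=0,1,\dots$, and attach this index to their data. Any successive choice of codes $k_m$ produces contractions $S_m\colon W_{m+1}\to W_m$. There is then a unique sequence of parameters with
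\begin{equation}\label{eq:sequence}
y_m=S_m(y_{m+1})\qquad(m\ge0),
\end{equation}
and it defines an infinite concatenation of rounds and flights.

\begin{lemma}\label{lem:sieve}
The codes can be chosen so that $|\bq_a\times\bq_b|\geq c\eta$ for all pairs, throughout all the flights.
\end{lemma}

\begin{proof}
Each flight is $o(1)$-close to the free motion issuing from $\zeta^+$, so we may use \eqref{eq:dist}. For the pair $\{1,L\}$, the point $A+t\Omega$ follows a segment from one lattice point to its translate by $\pi(P,Q)$, up to $o(1)$, omitting a time $\tau$ at each end. As $P$ and $Q$ are coprime, it stays at a distance at least $c/T$ from the lattice. For the other pairs, the times $t\le T_0$ are covered by the definition of a box. It remains to treat these pairs for $T_0\le t\le2T$.

Identify $\bar W_m$ with the slice $y_0=P_m/Q_m$ of $W_m$. Let $\bar S_m\colon\bar W_{m+1}\to B_{k_m}$ be the $\bar y$ component of $S_m$, restricted to the slice.

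\emph{The functions to be kept away from zero.} For a pair $\{a,b\}\ne\{1,L\}$ and a point $Z\in\pi\Z^2$, let
\[
D(\bar y)=\det(e,Z-A),\qquad e=\Omega/|\Omega|,
\]
evaluated along the $m$th beam. This is the signed distance from $Z$ to the line $A+\R\Omega$. Call $D$ \emph{relevant} to the $m$th flight if, for some $\bar y\in B_{k_m}$, the point $Z$ is within distance $2$ of the segment $\{A+t\Omega:T_0\le t\le2T\}$. As $B_{k_m}$ has radius $O(1/T)$, these segments lie within a bounded distance of one another. So there are at most $C_0T$ relevant functions, and each is $O(1)$ on $B_{k_m}$.

With $\ell=e\cdot(Z-A)$, we have
\[
\nabla D=-\ell\,\nabla\psi-\det(e,\nabla A),\qquad\nabla\ell=D\,\nabla\psi-e\cdot\nabla A=O(1).
\]
Since $\|Du\|=O(1/T)$, the gradient $\nabla A$ along the beam is $\partial_{\bar y}A+O(1/T)$. Therefore $\ell$, $e$, $\nabla\psi$ and $\nabla A$ all vary by $O(1/T)$ over $B_{k_m}$. At one point of this ball $\ell\geq|\Omega|T_0-2$. By \eqref{eq:T0}, there is a constant covector $\alpha$ with $|\alpha|\geq c(1+\ell)$ such that
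\[
\nabla D=\alpha+O(|\alpha|/T)\qquad\text{on }B_{k_m}.
\]
Call a function $G$ \emph{flat} if there is a constant covector $\alpha'$ with
\[
|\alpha'|\ge T^{-3},\qquad|\nabla G-\alpha'|\le\frac{|\alpha'|}{2\sqrt N}
\]
throughout its domain. By part 3 of Proposition \ref{prop:join}, if $\rho$ is small and $T$ is large, then for every relevant $D$ the functions $D\circ\bar S_m$ on $\bar W_{m+1}$ and $D\circ\bar S_m\circ\bar S_{m+1}$ on $\bar W_{m+2}$ are flat.

\emph{Counting codes.} Say that a code $k$ is \emph{bad} for a flat function $G$ if $|G|\le\eta$ somewhere on $B_k$. Then $|G(2k/Q)|\le C|\alpha'|/T$. In the coordinate direction of the largest component of $\alpha'$, the function $G$ is monotone with slope at least $|\alpha'|/(2\sqrt N)$. So each row of codes in this direction contains a bounded number of bad ones, while it contains at least $c\rho T$ codes in all. The proportion of codes which are bad for $G$ is thus at most $C_1/T$, where $C_1$ depends on $\rho$ but not on $T$.

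\emph{Choosing codes.} Put $C_2=4C_0C_1$. When choosing $k_m$ we hold two lists of flat functions on $\bar W_m$, both empty for $m=0$. The first consists of the functions $D\circ\bar S_{m-1}$ with $D$ relevant to the previous flight, and has at most $C_0T$ members. The second has at most $C_2$ members.

The average number of members of the first list for which a code is bad is at most $C_0C_1$. So at most a quarter of the codes are bad for more than $C_2$ of them. For large $T$, fewer than a quarter are bad for any member of the second list. We choose $k_m$ outside both of these classes. The next second list consists of the functions $G\circ\bar S_m$, where $G$ runs over the members of the first list for which $k_m$ is bad. This continues the induction.

As a result, for each $D$ relevant to the $m$th flight, either
\[
|D\circ\bar S_m|>\eta\ \text{ on }B_{k_{m+1}},\qquad\text{or}\qquad|D\circ\bar S_m\circ\bar S_{m+1}|>\eta\ \text{ on }B_{k_{m+2}}.
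\]
The parameters \eqref{eq:sequence} lie within $o(1)$ of their slices, and their $\bar y$ components lie in the balls $B_{k_m}$. So the actual line $A+\R\Omega$ passes at a distance at least $\eta-o(1)$ from every relevant $Z$, uniformly in $m$. All other lattice points are at a distance at least $1$ from the actual segment. The lemma now follows from \eqref{eq:dist}.
\end{proof}

\section{Quasi-ergodic motions}

For large $T$ we have $c\eta>2\eta^2$. The flights of Lemma \ref{lem:sieve} therefore never meet the modification of the potential, and the concatenation is a true solution of \eqref{eq:motion} on the level \eqref{eq:level}. For fixed $\varepsilon$ and $\beta$ it stays in a compact subset of the phase space, since the rounds come from finitely many compact families.

Let the $n$th \emph{epoch} consist of the stay word for $O_{i_n}$ and the transit word before it, if any, each round being taken with the flight that follows it. Every flight lasts $T(1+O(\rho))$ and every round lasts $O(1)$. So the length of an epoch differs from $\Theta=MT$ by less than $\delta\Theta$. The $M$ flights of the stay word occupy all but a fraction $\delta/8$ of the epoch. Each of them is $o(1)$-close to a long free orbit segment with $u\in O_{i_n}$. The time average over the epoch is consequently within $3\delta/4$ of $\lambda_{u^{i_n}}$.

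None of the conditions on $\varepsilon$, $\beta$ and $\bJ$ depends on the sequence $(i_n)$, and every $\lambda_u$ is within $\delta/4$ of one of the $\lambda_{u^i}$. We have arrived at the main result.

\begin{theorem}\label{thm:main}
Consider $N$ particles on the sphere with arbitrary positive masses and a potential satisfying {\rm(C)}. Let $|\bJ_0|^2<2\bar\mu$, and suppose that $N\geq4$, or that $N=3$ and $\bJ_0\ne0$. For every $\delta>0$ there are $\gamma>0$ and $\Theta>0$ with the following property. Let the energy, the magnetic field and the momentum satisfy
\begin{equation}\label{eq:range}
h>1/\gamma,\qquad|B|<\gamma\sqrt h,\qquad|\Phi-\sqrt h\,\bJ_0|<\gamma\sqrt h ,
\end{equation}
and let $v_0,v_1,\dots$ be any sequence in $\cP^*$. Then there are a solution with this energy and momentum, staying in a compact subset of the phase space for all $t\geq0$, and times $0=\theta_0<\theta_1<\cdots$ such that, in the rescaled variables and for every $n$,
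\begin{enumerate}
\item $|\theta_{n+1}-\theta_n-\Theta|<\delta\Theta$;
\item the time average of the solution over $[\theta_n,\theta_{n+1}]$ is within $\delta$ of the measure $\lambda_{v_n}$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:qe}
Under the same assumptions, for every $\delta>0$ there is $\gamma>0$ such that each level satisfying \eqref{eq:range} contains a compact minimal invariant set with these properties, in the rescaled variables.
\begin{enumerate}
\item Each of its orbits passes within $\delta$ of every point of $X$.
\item The time averages of its orbits over all sufficiently long intervals are within $\delta$ of the microcanonical measure.
\end{enumerate}
In particular, the level carries an ergodic invariant measure within $\delta$ of the microcanonical measure.
\end{corollary}

\begin{proof}
Take a small $\delta'$, and approximate the microcanonical measure to within $\delta'$ by the arithmetic mean of finitely many measures $\lambda_v$. Apply Theorem \ref{thm:main}, with $\delta'$ in place of $\delta$, to the sequence which repeats these points $v$ periodically. The averages of the resulting solution over all sufficiently long intervals are within $10\delta'$ of the microcanonical measure. This property passes to every orbit in its $\omega$-limit set, which is compact and so contains a minimal set. It also passes to every ergodic measure on that set.

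Finally, $X$ is bounded and the microcanonical measure has full support in it. If $\delta'$ is small enough, every probability measure within $10\delta'$ of it gives positive mass to each ball of radius $\delta$ centred in $X$. This proves the first property.
\end{proof}

\begin{rmk}
The argument for the second property applies equally to any measure $\int\lambda_u\,dm(u)$. Non-periodic sequences give orbits whose time averages oscillate for ever. For example, let $N\ge4$, and fix $B$ and $\Phi$, so that $\bJ_0=0$. For large $h$, one and the same orbit can gather almost all the kinetic energy in one pair of particles, then in any other pair, and so on in an arbitrary infinite order.
\end{rmk}

\begin{rmk}
These are statements about the existence of orbits. We prove nothing about the orbit of a typical initial condition, and we do not estimate $\gamma$ in terms of $\delta$.
\end{rmk}

\section{Two particles}\label{sec:two}

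We turn to the two body problem of \cite{BM}, with $\bJ_0\ne0$. The same discussion covers $N=3$ with $\bJ_0=0$. In both cases the vectors $\bu_a$ lie in a plane containing $\bJ_0$, and the maps $R_l^s$ preserve this plane, so Proposition \ref{prop:steer} has to be modified.

Now call $u$ regular if the $\bu_a$ are pairwise independent. This is all that Sections \ref{sec:rounds} and \ref{sec:flights} require of regular points, apart from Proposition \ref{prop:steer}. Within the plane, the maps $R_l^s$ perform arbitrary rotations of $\bw$, and the proof of Lemma \ref{lem:kac} is valid with $\mathsf{SO}(2)$ in place of $\mathsf{SO}(3)$. By the argument just before Proposition \ref{prop:steer}, a regular point leads to a dense subset of the points of $\cP$ which lie in its plane.

The group $\Gamma$ of rotations fixing $\bJ_0$ permutes these planes transitively. In Section \ref{sec:supply} we therefore replace $O_i$ and $O_i'$ by the compact sets $\Gamma O_i$ and $\Gamma O_i'$, and we choose the stay word starting at a point of $gO_i'$ so that its outputs remain in $gO_i$. The rest of the proof is unchanged. For $N=2$ it is simpler, since a round is a single collision and $\{1,L\}$ is the only pair, so that there are no codes to choose. We conclude as follows.

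\begin{theorem}
Suppose that {\rm(C)} holds, and that either $N=2$ and $0<|\bJ_0|^2<2\bar\mu$, or $N=3$ and $\bJ_0=0$. Then Theorem \ref{thm:main} holds with $\lambda_{v_n}$ replaced by $\lambda_{g_nv_n}$ for suitable $g_n\in\Gamma$. Consequently Corollary \ref{cor:qe} holds for the system reduced by rotations.
\end{theorem}

\appendix

\section{Passage near a collision}

Here we prove Lemma \ref{lem:passage}. The symbol $\partial$ denotes first derivatives with respect to $(\zeta,s)$.

Let $\mu=\mu_1\mu_l/(\mu_1+\mu_l)$, and let $\bw^-$ and $\bw^+$ be the values of $\dot\bq_1-\dot\bq_l$ in the states $\zeta$ and $\zeta^s$. By Rutherford's formula, the Kepler equation
\[
\mu\,\xi''=K_l\,\xi/|\xi|^3
\]
in the plane $T_{\bx}S^2$ has exactly one solution $\xi(\theta)$ with $\xi'(\pm\infty)=\bw^\pm$ and with its pericentre at $\theta=0$. It is free of collisions because $s\notin\pi\Z$, and it depends analytically on $(\zeta,s)$. The explicit formulae for hyperbolic motion give
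\begin{equation}\label{eq:kepler}
\xi(\theta)=\theta\bw^++O(\log\theta),\qquad\xi'(\theta)=\bw^++O(1/\theta)\qquad(\theta\to+\infty),
\end{equation}
and these estimates also hold after applying $\partial$.

Let $\bv=\sigma\dot\bq_1+(1-\sigma)\dot\bq_l$ in the state $\zeta$. At time $0$, place particles $1$ and $l$ at the radial projections to the sphere of $\bx+\varepsilon(1-\sigma)\xi(0)$ and $\bx-\varepsilon\sigma\xi(0)$. Give them the tangential parts of the velocities $\bv+(1-\sigma)\xi'(0)$ and $\bv-\sigma\xi'(0)$, and take the other particles as in $\zeta$. Define $z^\pm$ as the states of this solution at the times $\pm\tau$. We treat positive times; negative times are handled in the same way.

Use the ambient coordinates $\bd=\bq_1-\bq_l$ and $\mathbf Y$, where $\mathbf Y$ consists of $\sigma\bq_1+(1-\sigma)\bq_l$ and the other positions. By (C), $V_{1l}-K_l/|\bd|$ is a smooth function of $|\bd|$ near $0$. Also $\bd\cdot\bq_1=-\bd\cdot\bq_l=|\bd|^2/2$, so projecting the force onto the sphere changes it by only $O(\varepsilon/|\bd|)$. Equation \eqref{eq:motion} thus becomes
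\begin{equation}\label{eq:ambient}
\ddot\bd=\mathbf f_1+\frac{\varepsilon K_l}{\mu}\frac{\bd}{|\bd|^3}+\mathbf E_1,\qquad\ddot{\mathbf Y}=\mathbf f_2+\mathbf E_2 .
\end{equation}
Here $\mathbf f_1$ and $\mathbf f_2$ are the smooth terms of the free motion. The remainders $\mathbf E_i$ are $O(|\beta|+\varepsilon/|\bd|)$. Their derivatives with respect to $\bd$ are $O(|\beta|+\varepsilon/|\bd|^2)$, and their other first derivatives are $O(|\beta|+\varepsilon/|\bd|)$.

Fix a large $R$, and first consider $0\le t\le R\varepsilon$. In the time $\theta=t/\varepsilon$ and the variables $(\bd/\varepsilon,\dot\bd,\mathbf Y,\dot{\mathbf Y})$, system \eqref{eq:ambient} converges in $C^1$, on compact sets avoiding $\bd=0$, to the Kepler equation with $\mathbf Y$ and $\dot{\mathbf Y}$ constant. By \eqref{eq:kepler}, at time $R\varepsilon$ the state differs from $\zeta^s$ by $O(1/R)+o(1)$ in $C^1$. At that time we also have $|\bd/t-\bw^+|\le|\bw^+|/4$ and $|\partial\bd|\le Ct$, with $C$ independent of $R$.

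Now let $R\varepsilon\le t\le\tau$. As long as $|\bd|\geq t|\bw^+|/2$, the velocities change by $O(\tau+1/R)+o(1)$, because $\int_{R\varepsilon}^\tau\varepsilon t^{-2}dt\le1/R$. For small $\tau$ and large $R$ this keeps $\dot\bd$ within $|\bw^+|/4$ of $\bw^+$. So the inequality persists up to time $\tau$, and no conjunction occurs. Put
\[
\Delta(t)=\sup_{R\varepsilon\le t'\le t}\Bigl(|\partial\bd|/t'+|\partial\dot\bd|+|\partial\mathbf Y|+|\partial\dot{\mathbf Y}|\Bigr).
\]
The variational equations of \eqref{eq:ambient} give $|\partial\ddot\bd|+|\partial\ddot{\mathbf Y}|\le C(1+\varepsilon t^{-2})\Delta$. By Gronwall's inequality, $\Delta$ is bounded independently of $R$ and $\varepsilon$.

It follows that, both in \eqref{eq:ambient} and in its variational equations, the terms which are absent from the free motion are $O(|\beta|+\varepsilon t^{-1}+\varepsilon t^{-2})$. Their integrals over $[R\varepsilon,\tau]$ are $O(1/R)+o(1)$. A second application of Gronwall's inequality gives
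\[
\|z^+-F^\tau\zeta^s\|_{C^1}=O(1/R)+o(1).
\]
Since $z^+$ does not depend on $R$, and $R$ is arbitrary, the lemma follows. \qed

\begin{thebibliography}{99}

\bibitem{AA} S.~Aubry and G.~Abramovici, Chaotic trajectories in the standard map: the concept of anti-integrability, \emph{Physica D} \textbf{43} (1990), 199--219.

\bibitem{BM} N.~A.~Balabanova and J.~Montaldi, Two body problem on a sphere in the presence of a uniform magnetic field, \emph{Regul. Chaotic Dyn.} \textbf{26} (2021); arXiv:2101.07170.

\bibitem{B17} S.~Bolotin, Degenerate billiards in celestial mechanics, \emph{Regul. Chaotic Dyn.} \textbf{22} (2017); arXiv:1612.08907.

\bibitem{B25} S.~Bolotin, Chaotic dynamics for the two body problem on a sphere, arXiv:2511.19178.

\bibitem{BMac} S.~Bolotin and R.~S.~MacKay, Periodic and chaotic trajectories of the second species for the $n$-centre problem, \emph{Celestial Mech. Dynam. Astronom.} \textbf{77} (2000), 49--75.

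\bibitem{BMK} A.~V.~Borisov, I.~S.~Mamaev and A.~A.~Kilin, Two-body problem on a sphere. Reduction, stochasticity, periodic orbits, \emph{Regul. Chaotic Dyn.} \textbf{9} (2004), 265--279.

\bibitem{Eh} P.~Ehrenfest and T.~Ehrenfest, Begriffliche Grundlagen der statistischen Auffassung in der Mechanik, in \emph{Encyklop\"adie der mathematischen Wissenschaften}, vol.~IV, Teubner, 1911.

\bibitem{GKZ} M.~Guardia, V.~Kaloshin and J.~Zhang, Asymptotic density of collision orbits in the restricted circular planar 3 body problem, \emph{Arch. Ration. Mech. Anal.} \textbf{233} (2019); arXiv:1805.00800.

\bibitem{Kac} M.~Kac, Foundations of kinetic theory, in \emph{Proc. Third Berkeley Symposium on Mathematical Statistics and Probability}, vol.~III, 1956, 171--197.

\bibitem{KZZ} V.~Kaloshin, K.~Zhang and Y.~Zheng, Almost dense orbit on energy surface, in \emph{XVIth International Congress on Mathematical Physics}, World Scientific, 2010.

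\bibitem{Kn} A.~Knauf, Ergodic and topological properties of Coulombic periodic potentials, \emph{Comm. Math. Phys.} \textbf{110} (1987), 89--112.

\bibitem{PM} D.~Pinheiro and R.~S.~MacKay, Interaction of two charges in a uniform magnetic field: I. Planar problem, \emph{Nonlinearity} \textbf{19} (2006), 1713--1745.

\bibitem{RT} V.~Rom-Kedar and D.~Turaev, Stable motions of high energy particles interacting via a repelling potential, arXiv:2208.14993.

\bibitem{Sch} W.~M.~Schmidt, On badly approximable numbers and certain games, \emph{Trans. Amer. Math. Soc.} \textbf{123} (1966), 178--199.

\bibitem{Sh} A.~V.~Shchepetilov, Nonintegrability of the two-body problem in constant curvature spaces, \emph{J. Phys. A} \textbf{39} (2006); arXiv:math/0601382.

\bibitem{Si} N.~Sim\'anyi, Singularities and non-hyperbolic manifolds do not coincide, \emph{Nonlinearity} \textbf{26} (2013), 1703--1717.

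\end{thebibliography}

\end{document}
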